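\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[propo]{Definition}
\newtheorem{rmk}[propo]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Par}{{\sf P}}
\newcommand{\mcut}{{\sf mcut}}
\newcommand{\Mcut}{{\sf MCUT}}
\newcommand{\MaxCut}{{\sf MaxCut}}
\newcommand{\HSK}{H^{\rm SK}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Extremal Cuts of Sparse Random Graphs, One Edge at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
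We give a short proof of the theorem of Dembo, Montanari and Sen on extremal
cuts. In an \ER{} or random regular graph with $n$ vertices and average degree
$d$, the Max-Cut and the maximum bisection are, with high probability,
$n(\frac d4+\Par_*\sqrt{d/4}+O(d^{1/3}))$, and the minimum bisection is
$n(\frac d4-\Par_*\sqrt{d/4}+O(d^{1/3}))$. Here $\Par_*$ is the ground state
energy of the Sherrington--Kirkpatrick model. The proof exchanges the edges,
one after another, for independent copies of the Sherrington--Kirkpatrick
Hamiltonian. One Taylor expansion covers both ensembles and all three cut
problems.
\end{abstract}

\maketitle

\section{Introduction}

Split the vertices of a graph $G$ into two classes. The number of edges that
meet both classes is the \emph{size} of the resulting cut, and the cut is a
\emph{bisection} if the cardinalities of the classes differ by at most one.
We write $\MaxCut(G)$ for the largest size of a cut, and $\mcut(G)$ and
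$\Mcut(G)$ for the smallest and the largest size of a bisection. We study these
quantities for three random simple graphs on $[n]=\{1,\dots,n\}$: the uniform
graph $G(n,M)$ with $M$ edges, the graph $G_I(n,p)$ whose edges are present
independently with probability $p$, and the uniform $d$-regular graph
$G^{\rm Reg}(n,d)$.

When the average degree is $d$, a typical bisection has size close to $nd/4$.
Moment computations and the analysis of algorithms show that the extremal cuts
deviate from this value by an amount of order $n\sqrt d$; see for instance
\cite{Bol88,Alo97,CGHS04,GL18}. Physicists predicted that the coefficient of
$n\sqrt d$ is determined by the Sherrington--Kirkpatrick (SK) spin glass
\cite{FA86,ZB10}.

Dembo, Montanari and Sen \cite{DMS17} proved this prediction. Their argument
has four parts. A Poisson--Gaussian interpolation relates the bisections of an
\ER{} graph to the SK model at zero magnetization. A perturbation of the SK
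ground state removes the constraint on the magnetization. Regular graphs are
then reduced to \ER{} graphs by coloring, deleting and rewiring half-edges,
with the help of the contiguity of the Poisson cloning model. Finally, two
large deviation estimates lead from the maximum bisection to the Max-Cut.

Sen \cite{Sen18} simplified this proof and extended it to a wide class of
problems on hypergraphs. He proves one Gaussian comparison theorem for
independent edges and another for regular hypergraphs, and matches the two
Gaussian problems in a third step. The second part of \cite{DMS17} is still
needed. More recently, Aronow and Lopatto \cite{AL26} used Huang's
interpolation theorem \cite{Hua18} to show that the Max-Cut and the maximum
bisection of $G^{\rm Reg}(n,d)$ agree up to $o(n)$ for each fixed $d$.

In the present paper a single comparison takes the place of the first, third
and fourth parts of \cite{DMS17}, and the second part becomes a union bound.
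The two graph ensembles are never compared with each other.

\subsection{Our contribution}

Let $\Sigma_n=\{-1,+1\}^n$. For $\sigma,\sigma'\in\Sigma_n$, write
$m(\sigma)=n^{-1}\sum_i\sigma_i$ for the magnetization and $\sigma\sigma'$ for
the coordinatewise product. Bisections correspond to the elements of
$\Omega_n=\{\sigma\in\Sigma_n:|m(\sigma)|\le 1/n\}$. The SK Hamiltonian is the
centered Gaussian process
\begin{equation}\label{eq:SK}
\HSK(\sigma)=\frac1{\sqrt{2n}}\sum_{i,j=1}^nJ_{ij}\sigma_i\sigma_j\,,\qquad
\E\big[\HSK(\sigma)\HSK(\sigma')\big]=\frac n2\,m(\sigma\sigma')^2\,,
\end{equation}
where the $J_{ij}$ are independent standard Gaussian variables. For
$S\subseteq\Sigma_n$ we set $\Gamma(S)=\E\max_{\sigma\in S}\HSK(\sigma)$.

\begin{definition}
Given $\beta>0$ and a non-decreasing right-continuous $x:[0,1]\to[0,\beta]$,
let $f_x(q,y)$ be the weak solution of Parisi's equation
$\partial_qf+\frac12\partial_y^2f+\frac12x(q)(\partial_yf)^2=0$ with
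$f(1,y)=\beta^{-1}\log(2\cosh\beta y)$. The \emph{Parisi constant} is
\[
\Par_*=\lim_{\beta\to\infty}\,\inf_x\Big\{f_x(0,0)-\frac12\int_0^1q\,x(q)\,{\rm d}q\Big\}
\approx0.7632\,.
\]
\end{definition}

The Parisi formula, proved by Talagrand \cite{Tal06} (see also \cite{AC17}),
gives
\begin{equation}\label{eq:parisi}
\lim_{n\to\infty}n^{-1}\Gamma(\Sigma_n)=\Par_*\,.
\end{equation}
As in \cite{DMS17}, we use \eqref{eq:parisi} only to identify this limit.

The letter $C$ denotes an absolute constant, which may change between
occurrences, and $O(a)$ denotes a quantity of modulus at most $Ca$. An event
holds with high probability (w.h.p.) if its probability tends to one as
$n\to\infty$ with $d$ fixed.

\begin{theo}\label{thm:main}
Fix $d\ge1$. Let $G_n$ be $G(n,\lfloor dn/2\rfloor)$, or $G_I(n,d/n)$, or
$G^{\rm Reg}(n,d)$, where in the last case $d$ is an integer and $nd$ is even.
Then w.h.p.
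\begin{align*}
\frac{\mcut(G_n)}n&=\frac d4-\Par_*\sqrt{\frac d4}+O(d^{1/3})\,,\\
\frac{\Mcut(G_n)}n&=\frac d4+\Par_*\sqrt{\frac d4}+O(d^{1/3})\,,\\
\frac{\MaxCut(G_n)}n&=\frac d4+\Par_*\sqrt{\frac d4}+O(d^{1/3})\,.
\end{align*}
\end{theo}

\begin{rmk}
Taking $d=2\gamma$ for \ER{} graphs and $d=\gamma$ for regular graphs gives
Theorems 1.2, 1.5 and 1.6 of \cite{DMS17}, which are stated with error
$o(\sqrt\gamma)$. For bisections, the exponent $1/3$ is already implicit in the
proofs there.
\end{rmk}

Here is the idea of the proof. An edge with endpoints $u,v$ defines the
function $\sigma\mapsto\sigma_u\sigma_v$ on $\Sigma_n$. If $u$ and $v$ are
independent and uniform, then
\[
\E[\sigma_u\sigma_v]=m(\sigma)^2\,,\qquad
\E[\sigma_u\sigma_v\cdot\sigma'_u\sigma'_v]=m(\sigma\sigma')^2\,.
\]
Up to scale, the second expression is the covariance \eqref{eq:SK}. We can
therefore exchange the edge for a small independent SK Hamiltonian and, to
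second order, pay only for the mean $m(\sigma)^2$. This mean is negligible on
bisections, and for the Max-Cut it has the favorable sign. In a regular graph,
given the earlier edges, the endpoints of the next edge are typically at
distance $\delta\approx d^{-1/2}$ from uniform. An error of order $\delta$ for
each of the $nd/2$ edges would be as large as the term we want to compute.
However, an edge has \emph{two} endpoints, so the loss in the mean is only of
order $\delta^2$.

The exchange is Lindeberg's method \cite{Lin22}. Chatterjee applied it to the
SK free energy \cite{Cha05} (see also \cite{CH06}) and extended it to dependent
variables \cite{Cha06}. Belloni and Oliveira \cite{BO18} developed a version
for maxima of martingales. For sparse graphs with independent edges, it is a
known alternative to interpolation \cite{MS16,DGZ23}. Adding edges one by one
among the unused half-edges, and discarding a square because of its sign, are
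both familiar from the combinatorial interpolation method \cite{BGT13,Sal16}.
Lemma~\ref{lem:balance} below is a variant of \cite[Lemma 2.4]{DMS17}, and we
prove it with Knuth's device for balancing a binary word \cite{Knu86}. What is
new, to our knowledge, is that these ideas compare a random regular graph with
the SK model directly.

Besides \eqref{eq:parisi}, we quote only two classical results: Gaussian
concentration, and the probability that the configuration model is simple.
Each is stated where it is used.

\section{Edge Replacement: Proof of Theorem \ref{thm:main}}

Let $n>d$ and $M=\lfloor dn/2\rfloor$. A word $w\in[n]^{2M}$ defines a
multigraph whose $k$-th edge joins $w_{2k-1}$ to $w_{2k}$. We consider two laws
for $w$.
\begin{itemize}
\item[(ER)] The letters are independent and uniform on $[n]$.
\item[(Reg)] The word is a uniformly random ordering of the multiset that
contains each vertex $d$ times. This is the configuration model.
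\end{itemize}
Conditioned on being simple, the multigraph has the law of $G(n,M)$ in the
first case and of $G^{\rm Reg}(n,d)$ in the second. The probability of being
simple equals $\prod_{k=0}^{M-1}(1-\frac1n-\frac{2k}{n^2})\to e^{-d/2-d^2/4}$
under (ER), and tends to $e^{-(d^2-1)/4}$ under (Reg) \cite{Bol80}. Both limits
are positive, so events that hold w.h.p.\ for the multigraph also hold w.h.p.\
for the simple graph. Moreover, $G_I(n,d/n)$ has $M+o(n)$ edges w.h.p., so it
can be coupled with $G(n,M)$ to differ from it in $o(n)$ edges w.h.p. It thus
suffices to prove the theorem for the multigraph, which we call $G_n$ from now
on. All statements below hold under both laws.

\subsection{Cuts and ground state energies}

We begin with the standard reduction to expectations (cf.\
\cite[Theorem 2.19]{Wor99}).

\begin{lemma}\label{lem:conc}
If $\Phi$ is one of $\mcut(G_n)$, $\Mcut(G_n)$ and $\MaxCut(G_n)$, then
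$\P(|\Phi-\E\Phi|>n)\le4d/n$.
\end{lemma}

\begin{proof}
Changing one letter of $w$ changes $\Phi$ by at most one. Fix
$w_1,\dots,w_{j-1}$ and two possible values $a\ne b$ of $w_j$. A word with the
conditional law given $w_j=a$ turns into one with the conditional law given
$w_j=b$ after at most two letters are changed. Under (ER), overwrite $w_j$.
Under (Reg), swap $w_j$ with a uniformly chosen later occurrence of $b$. Hence
the martingale $\E[\Phi\mid w_1,\dots,w_j]$ has $2M$ increments, each of
modulus at most $2$. So $\Var\Phi\le8M\le4nd$, and Chebyshev's inequality
applies.
\end{proof}

For $\sigma\in\Sigma_n$ let
\[
X_k(\sigma)=\sigma_{w_{2k-1}}\sigma_{w_{2k}}\,,\qquad X=\sum_{k=1}^MX_k\,.
\]
The cut defined by $\sigma$ has size $(M-X(\sigma))/2$. Therefore
\begin{equation}\label{eq:cuts}
\begin{gathered}
2\,\mcut(G_n)=M-\max_{\Omega_n}X\,,\qquad
2\,\Mcut(G_n)=M+\max_{\Omega_n}(-X)\,,\\
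2\,\MaxCut(G_n)=M+\max_{\Sigma_n}(-X)\,.
\end{gathered}
\end{equation}
The main step is the following comparison, proved in
Subsection~\ref{sec:replace}.

\begin{propo}\label{prop:compare}
For all $n>d\ge1$ and $s\in\{-1,+1\}$,
\begin{align}
\E\max_{\Omega_n}(sX)&=\sqrt{2M/n}\;\Gamma(\Omega_n)+O(nd^{1/3})\,,\label{eq:bis}\\
\E\max_{\Sigma_n}(-X)&\le\sqrt{2M/n}\;\Gamma(\Sigma_n)+Cnd^{1/3}\,.\label{eq:all}
\end{align}
\end{propo}

The two Gaussian quantities on the right are nearly equal, as we show in
Subsection~\ref{sec:balance}.

\begin{lemma}\label{lem:balance}
We have $0\le\Gamma(\Sigma_n)-\Gamma(\Omega_n)\le\sqrt{n\log(n+1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:parisi} and Lemma~\ref{lem:balance}, both $\Gamma(\Sigma_n)/n$ and
$\Gamma(\Omega_n)/n$ tend to $\Par_*$. Also $2M/n\to d$. Hence \eqref{eq:cuts}
and \eqref{eq:bis} show that, for $n$ large, $\E\,\mcut(G_n)/n$ and
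$\E\,\Mcut(G_n)/n$ are within $Cd^{1/3}$ of the asserted values. The same holds
for $\E\,\MaxCut(G_n)/n$: the upper bound comes from \eqref{eq:all}, and the
lower bound from $\MaxCut\ge\Mcut$. Lemma~\ref{lem:conc} completes the proof.
\end{proof}

\subsection{The replacement argument}\label{sec:replace}

Let $\cF_k$ be generated by $w_1,\dots,w_{2k}$, and set
\[
K_k(\sigma)=\E[X_k(\sigma)\mid\cF_{k-1}]\,.
\]
Since $X_k(\sigma)X_k(\sigma')=X_k(\sigma\sigma')$, the function $K_k$ also
gives the conditional second moments of $X_k$. We need two elementary lemmas,
whose proofs are in Subsections~\ref{sec:edge} and~\ref{sec:taylor}. The first
is the only place in the comparison where the law of $w$ matters.

\begin{lemma}\label{lem:edge}
There are $\cF_{k-1}$-measurable variables $\delta_k\ge0$ with
$\sum_{k=1}^M\E\delta_k^2\le n(5+\log d)$ such that
\begin{equation}\label{eq:edge}
|K_k(\sigma)-m(\sigma)^2|\le2\delta_k|m(\sigma)|+\delta_k^2
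\qquad\text{for all }\sigma\in\Sigma_n\,.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:taylor}
Let $\la\,\cdot\,\ra$ denote the average over independent samples
$\sigma,\sigma'$ from a non-random probability measure on a finite set $S$.
Let $y$ be a random function on $S$ such that each $y(\sigma)$ is either
$\{-1,+1\}$-valued or standard Gaussian. Then for $0<\beta\le1$,
\[
\frac1\beta\,\E\log\la e^{\beta y(\sigma)}\ra
=\big\la\E y(\sigma)\big\ra
+\frac\beta2\Big(1-\big\la\E[y(\sigma)y(\sigma')]\big\ra\Big)+O(\beta^2)\,.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $S$ be $\Omega_n$ or $\Sigma_n$, and put $\beta=d^{-1/3}$. For
$h:S\to\mathbb R$, the free energy
$F(h)=\beta^{-1}\log\sum_{\sigma\in S}e^{\beta h(\sigma)}$ satisfies
\begin{equation}\label{eq:softmax}
0\le F(h)-\max_Sh\le\frac{n\log2}\beta\le nd^{1/3}\,.
\end{equation}
Let $Y_1,\dots,Y_M$ be independent copies of $\sqrt{2/n}\,\HSK$, independent of
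$w$. By \eqref{eq:SK} we have $\E[Y_k(\sigma)Y_k(\sigma')]=m(\sigma\sigma')^2$.
In particular each $Y_k(\sigma)$ is standard Gaussian. The sum $Y=\sum_kY_k$
has the law of $\sqrt{2M/n}\,\HSK$. Define
\[
h_k=s\sum_{j<k}X_j+\sum_{j>k}Y_j\,,\qquad D_k=F(h_k+sX_k)-F(h_k+Y_k)\,.
\]
Since $h_k+sX_k=h_{k+1}+Y_{k+1}$ for $k<M$, we have
$F(sX)-F(Y)=\sum_{k=1}^MD_k$.

Let $\la\,\cdot\,\ra_k$ refer to the probability measure on $S$ proportional
to $e^{\beta h_k}$, so that
\[
F(h_k+y)-F(h_k)=\beta^{-1}\log\la e^{\beta y(\sigma)}\ra_k\,.
\]
Condition on the $\sigma$-field $\cG_k$ generated by $\cF_{k-1}$ and
$(Y_j)_{j>k}$. This fixes $\la\,\cdot\,\ra_k$, leaves the law of $Y_k$
unchanged, and gives $X_k$ its conditional law given $\cF_{k-1}$. Apply
Lemma~\ref{lem:taylor} to $y=sX_k$ and to $y=Y_k$, and subtract:
\[
\E[D_k\mid\cG_k]=s\la K_k(\sigma)\ra_k
-\frac\beta2\big\la K_k(\sigma\sigma')-m(\sigma\sigma')^2\big\ra_k+O(\beta^2)\,.
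\]
By \eqref{eq:edge} and $|m|\le1$, the middle term has modulus at most
$\frac\beta2(2\delta_k+\delta_k^2)\le\beta^2+\delta_k^2$. Thus
\begin{equation}\label{eq:step}
\E[D_k\mid\cG_k]=s\la K_k(\sigma)\ra_k+O(\beta^2+\delta_k^2)\,.
\end{equation}
By Lemma~\ref{lem:edge}, the errors in \eqref{eq:step} add up to
\begin{equation}\label{eq:sum}
\sum_{k=1}^M\E[\beta^2+\delta_k^2]\le\tfrac12nd^{1/3}+n(5+\log d)\le Cnd^{1/3}\,.
\end{equation}
It remains to bound the first term of \eqref{eq:step}. Inequality
\eqref{eq:edge} can be written as
\[
(|m(\sigma)|-\delta_k)^2-2\delta_k^2\;\le\;K_k(\sigma)\;\le\;(|m(\sigma)|+\delta_k)^2\,.
\]

Suppose that $S=\Omega_n$. Then $|m(\sigma)|\le1/n\le\beta$ on $S$, so
$|K_k(\sigma)|\le2\beta^2+2\delta_k^2$. Now \eqref{eq:step} and \eqref{eq:sum}
give $|\E F(sX)-\E F(Y)|\le Cnd^{1/3}$, and \eqref{eq:bis} follows from
\eqref{eq:softmax}.

Suppose that $S=\Sigma_n$ and $s=-1$. Then $sK_k(\sigma)\le2\delta_k^2$ for
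every $\sigma$. Now \eqref{eq:step} and \eqref{eq:sum} give
$\E F(-X)-\E F(Y)\le Cnd^{1/3}$, and \eqref{eq:all} follows from
\eqref{eq:softmax}.
\end{proof}

\begin{rmk}
At a fixed nonzero magnetization, the term $2\delta_k|m(\sigma)|$ in
\eqref{eq:edge} would contribute an error of order $n\sqrt d$ under (Reg). This
cannot be avoided: Jagannath and Sen \cite{JS17} showed that the extremal
unbalanced cuts of the two ensembles do differ at that order.
\end{rmk}

\subsection{Proof of Lemma \ref{lem:balance}}\label{sec:balance}

The first inequality is clear. For $0\le j\le n$, let $\tau^j\in\Sigma_n$ equal
$-1$ in the first $j$ coordinates and $+1$ in the others. As $j$ goes from $0$
to $n$, the number $m(\tau^j\sigma)$ moves from $m(\sigma)$ to $-m(\sigma)$ in
steps of size $2/n$. Hence $\tau^j\sigma\in\Omega_n$ for some $j$, and so
\[
\max_{\Sigma_n}\HSK=\max_{0\le j\le n}U_j\,,\qquad\text{where}\quad
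U_j=\max_{\sigma\in\Omega_n}\HSK(\tau^j\sigma)\,.
\]
The covariance \eqref{eq:SK} does not change when both $\sigma$ and $\sigma'$
are multiplied by $\tau^j$. Therefore $\E U_j=\Gamma(\Omega_n)$ for every $j$.

If $U$ is an $L$-Lipschitz function of independent standard Gaussian variables,
then $\E e^{\lambda(U-\E U)}\le e^{\lambda^2L^2/2}$ for all real $\lambda$
\cite[Theorem 5.5]{BLM13}. Each $U_j$ is such a function of the couplings in
\eqref{eq:SK}, with $L^2=n/2$. By Jensen's inequality, for $\lambda>0$,
\[
\Gamma(\Sigma_n)-\Gamma(\Omega_n)
\le\frac1\lambda\log\sum_{j=0}^n\E e^{\lambda(U_j-\E U_j)}
\le\frac{\log(n+1)}\lambda+\frac{\lambda n}4\,.
\]
Take $\lambda=2\sqrt{\log(n+1)/n}$. \qed

\subsection{The next edge: Proof of Lemma \ref{lem:edge}}\label{sec:edge}

Under (ER) we have $K_k=m^2$, and we take $\delta_k=0$.

Under (Reg), after $k-1$ edges there remain $R=2(M-k+1)$ letters. Let $r_i$ be
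the number of them that equal $i$, and put
\[
m_k(\sigma)=\sum_{i=1}^n\frac{r_i}R\,\sigma_i\,,\qquad
\varepsilon_k=\sum_{i=1}^n\Big|\frac{r_i}R-\frac1n\Big|\,.
\]
These quantities are $\cF_{k-1}$-measurable, and
$|m_k(\sigma)-m(\sigma)|\le\varepsilon_k\le2$. The next two letters are drawn
without replacement from the remaining $R$, so
\[
K_k(\sigma)=\frac{(R\,m_k(\sigma))^2-R}{R(R-1)}
=m_k(\sigma)^2-\frac{1-m_k(\sigma)^2}{R-1}\,.
\]
As $|m_k^2-m^2|\le2\varepsilon_k|m|+\varepsilon_k^2$, inequality
\eqref{eq:edge} holds with $\delta_k^2=\varepsilon_k^2+1/(R-1)\le5$.

Each $r_i$ is hypergeometric, with mean $R/n$ and variance at most $R/n$. By
the Cauchy--Schwarz inequality,
$\E\varepsilon_k^2\le nR^{-2}\sum_i\Var(r_i)\le n/R$. Since also
$1/(R-1)\le n/R$, we get $\E\delta_k^2\le2n/R$. Writing $j=R/2$,
\[
\sum_{k=1}^M\E\delta_k^2\le\sum_{j=1}^M\min\Big\{5,\frac nj\Big\}
\le5n+\sum_{n<j\le nd}\frac nj\le n(5+\log d)\,.\qquad\qed
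\]

\subsection{The expansion: Proof of Lemma \ref{lem:taylor}}\label{sec:taylor}

Fix a realization of $y$ and let $\psi(t)=\log\la e^{ty}\ra$. Then
\[
\psi(0)=0\,,\qquad\psi'(0)=\la y(\sigma)\ra\,,\qquad
\psi''(0)=\la y(\sigma)^2\ra-\la y(\sigma)y(\sigma')\ra\,,
\]
and $\psi'''(t)$ is the third central moment of $y$ under the measure tilted by
$e^{ty}$. For $0\le t\le1$ we have $|y|^3e^{ty}\le6e^{2|y|}$, and Jensen's
inequality gives $1/\la e^{ty}\ra\le\la e^{-ty}\ra\le\la e^{|y|}\ra$. Hence,
using H\"older's inequality in the last step,
\[
|\psi'''(t)|\le8\,\frac{\la|y|^3e^{ty}\ra}{\la e^{ty}\ra}
\le48\,\la e^{2|y|}\ra\la e^{|y|}\ra\le48\,\la e^{3|y|}\ra\,.
\]
By Taylor's formula,
$|\psi(\beta)-\beta\psi'(0)-\frac12\beta^2\psi''(0)|\le8\beta^3\la e^{3|y|}\ra$.
Divide by $\beta$ and take expectations, noting that $\E y(\sigma)^2=1$ and
$\E e^{3|y(\sigma)|}\le2e^{9/2}$ for every $\sigma$. \qed

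\end{document}
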